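\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\kW}{{}^kW}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{A characterization of special Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
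\begin{abstract}
Shamoto showed that a proper Landau-Ginzburg model with reduced fiber at infinity is special, in the sense of Katzarkov-Kontsevich-Pantev, if its limit mixed Hodge structure is Hodge-Tate. We prove the converse, and we characterize speciality for every regular function on a smooth quasi-projective variety. For log Calabi-Yau models with the monodromy predicted by a Fano manifold, the conjectures of Katzarkov-Kontsevich-Pantev on speciality and Hodge numbers hold up to dimension three and can fail in every higher dimension. We give topological conditions under which they hold.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $w$ be a regular function on a smooth connected quasi-projective complex variety $Y$ of dimension $n$. Choose a smooth projective variety $X\supset Y$ such that $D=X\setminus Y$ has simple normal crossings and $w$ extends to a morphism $f:X\to\PP^1$.

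Guided by homological mirror symmetry, Katzarkov-Kontsevich-Pantev \cite{KKP} made several conjectures about the Hodge theory of $(Y,w)$. Shamoto \cite{Sh} found a sufficient condition for two of them, assuming that the pole divisor $(f)_\infty$ is reduced and equal to $D$. We recall these two conjectures, in his formulation, in \S\ref{i1} and \S\ref{i2}. Our results are stated in \S\ref{i3} and \S\ref{i4}. We make no assumption on $(f)_\infty$ unless we say so.

\subsection{Hodge numbers}\label{i1}
Let $\Omega_f^p\subset\Omega_X^p(\log D)$ be the sheaf of forms whose product with $df$ is still logarithmic. Put $Y_b=w^{-1}(b)$. As $b\to\infty$, the groups $H^k(Y,Y_b)$ have a limit mixed Hodge structure
\[ V^k=(H^k(Y,Y_\infty),F,W). \]
It is called \emph{Hodge-Tate} if all its types are of the form $(p,p)$. Let $T$ be the monodromy, $V^k=V^k_1\oplus V^k_{\neq1}$ the decomposition by its eigenvalues, and $N$ the logarithm of its unipotent part. Let $\kW$ be the weight filtration of $N$ centered at $k$. In general $\kW\ne W$. Put
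\[ f^{p,q}=\dim H^q(X,\Omega^p_f),\qquad h^{p,q}=\dim\gr^{\kW}_{2p}V^k\quad(k=p+q). \]
The first conjecture is a version of \cite[Conjecture 3.6]{KKP}:
\begin{equation}\label{fh}
f^{p,q}=h^{p,q}.
\end{equation}
Lunts-Przyjalkowski \cite{LP} restricted it to models of Fano type, for which $N$ has the largest expected order of nilpotency, and proved it for mirrors of del Pezzo surfaces. Its relation to the Hodge-Tate condition is well understood; see \cite{Sh,Sa18,Do2}. In particular, Qin-Zhang \cite{QZ} showed that the two are equivalent when $h^{p,q}$ is defined by means of $W$.

\subsection{Speciality}\label{i2}
The Brieskorn lattice
\[ \cH^k=\mathbb{H}^k\big(X,(\lambda^{-\bullet}\Omega_f^\bullet[\lambda],\,d+\lambda^{-1}df)\big) \]
is a free $\C[\lambda]$-module of rank $\dim V^k$. It has a connection with singularities only at $0$ and $\infty$, which is regular at $\infty$ and has quasi-unipotent monodromy \cite{ESY,Sa97,SY}. In \cite{Sh} it is denoted by $\cH^k_{f|\tau=1}$.

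The Deligne lattice and the filtration $\kW$ define an extension of $\cH^k$ to $\PP^1_\lambda$, called the skewed canonical extension (see \S\ref{lead}). If this vector bundle is trivial, $\cH^k$ is called \emph{special}. The second conjecture \cite[Conjecture 3.22 (a)]{KKP} asserts speciality. Its purpose is to produce canonical coordinates on the moduli space of the model.

Shamoto's theorem \cite[Theorem 1.1]{Sh} implies that, when $(f)_\infty=D$ and all $V^k$ are Hodge-Tate, (\ref{fh}) holds and all $\cH^k$ are special. He degenerates the skewed canonical extension to a bundle built from $F$ and $\kW$, and uses the fact that triviality is an open condition. This gives only one implication. The splitting type can change under the degeneration (Example \ref{jump}), and the converse is false for abstract connections (Example \ref{rank3}).

\subsection{Speciality and the Hodge-Tate condition}\label{i3}
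We call $w$ \emph{cohomologically proper} if the cone of $Rw_!\Q_Y\to Rw_*\Q_Y$ has constant cohomology sheaves. This holds if $w$ is proper. It also holds if all strata of the horizontal part of $D$ are smooth over $\A^1$. Our main result is the following.

\begin{theorem}\label{main}
Let $(Y,w)$ be arbitrary, and fix $k$.
\begin{enumerate}
\item $\cH^k$ is special if and only if, for every $\ell$, the quotient $\kW_{2\ell}/\kW_{2\ell-2}$ is purely of type $(\ell,\ell)$ on $V_1^k$ and purely of type $(\ell-1,\ell-1)$ on $V^k_{\ne1}$. In particular, if $\cH^k$ is special, then $V^k$ is Hodge-Tate.
\item If $w$ is cohomologically proper, then $\cH^k$ is special if and only if $V^k$ is Hodge-Tate.
\item Suppose that $T$ is unipotent on $V^k$. Then $(\ref{fh})$ holds for all $p+q=k$ if and only if $\cH^k$ is special and $\kW$ has no odd graded piece. If $w$ is cohomologically proper, the condition on $\kW$ can be omitted.
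\end{enumerate}
\end{theorem}

In the setting of \cite{Sh}, therefore, speciality, the equality (\ref{fh}) and the Hodge-Tate condition are equivalent, degree by degree. The hypothesis in (2) cannot be dropped (Example \ref{open}).

\subsection{Mirrors of Fano manifolds}\label{i4}
We call $(X,f)$ \emph{log Calabi-Yau} if $(f)_\infty=D$ and $K_X+D\sim0$. Such a pair is a tame compactified Landau-Ginzburg model in the sense of \cite{KKP}. We call it a \emph{monodromy mirror} of a Fano manifold $Z$ of dimension $n$ if
\[ (V^{n+a},N)\simeq\Big(\bigoplus_{q-p=a}H^q(Z,\Omega^p_Z),\ c_1(Z)\cup\Big)\qquad\text{for all }a, \]
as complex vector spaces with a nilpotent operator. This is the numerical prediction of homological mirror symmetry used in \cite{KKP,LP}. We say that \emph{the conjectures hold} if every $\cH^k$ is special and $f^{p,q}=h^{p,q}=h^{n-p,q}(Z)$ for all $p,q$. Let $e_j$ be the Euler characteristic of the set of points lying on exactly $j$ components of $D$.

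\begin{theorem}\label{fano}
Let $(X,f)$ be a monodromy mirror of $Z$.
\begin{enumerate}
\item If $n\le3$, the conjectures hold.
\item If $n=4$, or if $Z$ has no odd cohomology, then
\[ (-1)^n(e_2-e_1)\ \ge\ c_1c_{n-1}(Z), \]
with equality if and only if the conjectures hold.
\item Suppose that $n\le5$, that the critical points of $w$ are nondegenerate, and that $Z$ has a full exceptional collection. If the Seifert form on $H_n(Y,Y_b;\R)$ is isometric to the Euler form on $K_0(Z)\otimes\R$, the conjectures hold.
\end{enumerate}
For every $n\ge4$ there is a monodromy mirror of a Fano manifold of dimension $n$ for which $\cH^n$ is not special and $(\ref{fh})$ fails.
\end{theorem}

For a Lefschetz fibration of dimension at most five, the hypotheses of (3) follow from an equivalence between $D^b(Z)$ and the Fukaya-Seidel category. So in this range the conjectures do follow from homological mirror symmetry. We do not know whether (3) is true for $n\ge6$.

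Part (1) is close to the computations of Harder \cite{Ha}; the standard mirrors of Fano threefolds were treated by Cheltsov-Przyjalkowski \cite{CP}. Our counterexamples compactify Laurent polynomials studied by Douai-Sabbah \cite{DS}. Douai \cite{Do2} showed that (\ref{fh}) can fail for Laurent polynomials of this kind.

\section{Skewed canonical extensions}

\subsection{Leading terms}\label{lead}
Let $\cH$ be a free $\C[\lambda]$-module of finite rank. Let $\nabla$ be a connection on $\cH[\lambda^{-1}]$ which is regular at infinity and has quasi-unipotent monodromy. Fix an integer $k$. Put $z=\lambda^{-1}$ and $\cK=\C((z))\otimes_{\C[\lambda]}\cH$.

For $\beta\in\Q$, let $C^\beta\subset\cK$ be the generalized $\beta$-eigenspace of $z\nabla_{\partial_z}$, and put $N=z\nabla_{\partial_z}-\beta$ on it. Multiplication by $z$ is an isomorphism $C^\beta\to C^{\beta+1}$ commuting with $N$. Every element of $\cK$ is uniquely a series $\sum v_\beta$ with $v_\beta\in C^\beta$, indexed by a discrete set which is bounded below. Put $\cK^{\ge\beta}=\prod_{\beta'\ge\beta}C^{\beta'}$, and let
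\[ E^\beta=\mathrm{Im}\big(\cH\cap\cK^{\ge\beta}\to C^\beta\big) \]
be the space of leading terms of order $\beta$. We have $E^\beta=0$ for $\beta\gg0$ and $E^\beta=C^\beta$ for $\beta\ll0$.

The Deligne lattice with exponents in $(-1,0]$ is $\cK^{>-1}$. The \emph{skewed canonical extension} $\hat\cH$ of \cite[\S2.4]{Sh} is the bundle on $\PP^1$ obtained by gluing $\cH$ to the lattice
\[ L=\sum_\ell z^\ell\,\kW_{2\ell}\cK^{>-1}=\prod_\beta\kW_{2\ceil\beta}C^\beta. \]
Thus $zL=\prod_\beta R^\beta$, where $R^\beta=\kW_{2\ceil\beta-2}C^\beta$.

We call $\beta$ an \emph{overlap} if $E^\beta\cap R^\beta\ne0$, and a \emph{gap} if $E^\beta+R^\beta\ne C^\beta$. The set $B$ of all overlaps and gaps is finite. The first part of the next lemma is M.~Saito's criterion \cite{Sai89}.

\begin{lemma}\label{extreme}
If $B$ is empty, then $\cH$ is special. If $\cH$ is special and $B$ is not empty, then $\max B$ is not an overlap and $\min B$ is not a gap.
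\end{lemma}

\begin{proof}
The complex $A=[\cH\oplus zL\to\cK]$, in degrees $0$ and $1$, computes the cohomology of $\hat\cH(-\infty)$. Hence $\cH$ is special if and only if $A$ is acyclic. Let $A^\beta$ be the subcomplex obtained by intersecting each of the three modules with $\cK^{\ge\beta}$. Then
\[ \gr^\beta A=[E^\beta\oplus R^\beta\to C^\beta]. \]
Its $H^0$ is nonzero exactly at the overlaps, and its $H^1$ exactly at the gaps. Moreover $A=\bigcup A^\beta$. For $\beta\gg0$ the complex $A^\beta$ is acyclic, because $\cH\cap\cK^{\ge\beta}=0$ and $\cK^{\ge\beta}\subset zL$. This proves the first assertion.

Let $a=\min B$ and $b=\max B$. The maps $A^b\to\gr^bA$ and $A^a\to A$ are quasi-isomorphisms. So $H^0(\gr^bA)$ is a subspace of $H^0(A)$, and $H^1(\gr^aA)$ is a quotient of $H^1(A)$.
\end{proof}

\subsection{String bases}

\begin{definition}
A \emph{string basis} of $\cH$ is a finite family of vectors $v_j\in C^{\sigma_j}$, with integers $r_j\ge0$ such that $N^{r_j+1}v_j=0$, having the following property. For each $\beta$, the vectors
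\begin{equation}\label{basis}
z^{\beta-\sigma_j}N^iv_j\qquad(\sigma_j\in\beta+\Z,\ 0\le i\le r_j)
\end{equation}
form a basis of $C^\beta$, and those with $\beta\le\sigma_j-i$ form a basis of $E^\beta$. The \emph{defect} of the $j$-th string is
\[ d_j=\ceil{\sigma_j}-\ceil{(k+r_j)/2}. \]
\end{definition}

\begin{proposition}\label{criterion}
Suppose that $\cH$ has a string basis. Then $\cH$ is special if and only if all defects vanish.
\end{proposition}

\begin{proof}
The vector (\ref{basis}) has weight $k+r_j-2i$. Since $\beta-\sigma_j=\ceil\beta-\ceil{\sigma_j}$, it lies in $R^\beta$ if and only if $\beta>\sigma_j-d_j-i$. Both $E^\beta$ and $R^\beta$ are spanned by parts of the basis (\ref{basis}). So all overlaps and gaps arise as follows.
\begin{itemize}
\item A string with $d_j>0$ gives the overlaps $\sigma_j-d_j-r_j+1,\dots,\sigma_j$.
\item A string with $d_j<0$ gives the gaps $\sigma_j-r_j+1,\dots,\sigma_j-d_j$.
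\end{itemize}
If all defects vanish, $\cH$ is special by Lemma \ref{extreme}.

Suppose that $\cH$ is special and some defect is nonzero. By Lemma \ref{extreme}, $\min B$ is an overlap and $\max B$ is a gap. Choose a string with data $(\sigma,r,d)$, $d>0$, which gives $\min B$. Choose a string with data $(\sigma',r',d')$, $d'<0$, which gives $\max B$. Then
\[ \sigma\le\sigma'-d'\qquad\text{and}\qquad\sigma-d-r\le\sigma'-r'. \]
Rounding up, we get
\[ \ceil{(k+r)/2}+d\le\ceil{(k+r')/2},\qquad \ceil{(k-r)/2}\le\ceil{(k-r')/2}+d'. \]
The first inequality implies $r<r'$, and the second implies $r'<r$. This is a contradiction.
\end{proof}

\begin{example}\label{rank3}
Without a string basis, a special connection can have $B\ne\emptyset$. Let $k=2$, and take a frame $v_0,v_1,v_2$ with $z\nabla_{\partial_z}v_i=v_{i+1}$ and $v_3=0$. Let $\cH$ be spanned by $z^2v_0-zv_2$, $zv_1$ and $v_2$. The pole at $\lambda=0$ has order at most two. These three vectors are also a basis of $L$, so $\cH$ is special. But $E^1=C^1$ and $E^2=0$, so $1$ is an overlap and $0,2$ are gaps.
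\end{example}

\section{Landau-Ginzburg models}

\subsection{Exponential mixed Hodge structures}
We use M.~Saito's mixed Hodge modules \cite{Sai90}, with left $\mathcal D$-modules and with $F_p=F^{-p}$ on the smooth locus. Besides the formalism of weights, we need two facts.
\begin{enumerate}
\item[(S1)] Morphisms and projective direct images are strict for $F$.
\item[(S2)] Let $j$ be the inclusion of the complement of a normal crossing divisor. The filtered de Rham complex of $j_*$ of an admissible variation is computed by the logarithmic complex of its Deligne extension with exponents in $[0,1)$ \cite[3.11]{Sai90}.
\end{enumerate}

Let $\mathsf M={}^pH^k(w_*\Q_Y)$, a mixed Hodge module on $\A^1_t$. There is a morphism $\mathsf M\to\mathsf G$ with constant kernel and cokernel such that
\[ R\Gamma(\A^1,\mathsf G)=0. \]
Here $\mathsf G$ is the exponential mixed Hodge structure of Kontsevich-Soibelman \cite[\S4]{KS}. Its general fiber is $H^k(Y,Y_b)$, and its limit at infinity is $V^k$; see \cite[\S4.1]{QZ}. The mixed Hodge structure constructed in \cite{Sh} has the same Hodge numbers, since it sits in the same long exact sequence with $H^\bullet(Y)\to H^\bullet(Y_\infty)$.

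Let $(M,F)$ and $(G,F)$ be the underlying filtered $\C[t]\langle\partial_t\rangle$-modules. Put $z=-\partial_t$ and $\nabla_{\partial_z}=t$. The operator $z$ is bijective on $G$. The following description is standard \cite{SY}.

\begin{lemma}\label{brieskorn}
$\cH^k$ is the increasing union $\bigcup_jz^{1-j}F_jG$. In particular $G=\cH^k[z]$.
\end{lemma}

\begin{proof}
Let $P$ be the pole divisor of $f$. In the definition of $\cH^k$ we may replace $\Omega_f^\bullet$ by $\Omega^\bullet_X(\log D)(*P)$, as in \cite[\S1.4]{ESY}. Indeed, the quotient is locally contractible for $df\wedge$ by a homotopy which lowers the pole order, and $d$ does not raise that order.

By (S1) and (S2), $F_jM$ is the $k$-th hypercohomology of the complex with terms $\bigoplus_{0\le i\le j+p-1}z^i\Omega_X^p(\log D)(*P)$ and differential $d+z\,df$. Multiplying by $z^{1-j}$ and letting $j\to\infty$ gives $\cH^k=\varinjlim(F_jM,z)$. This direct limit is exact in $\mathsf M$ by (S1), and it vanishes on constant objects. So we may replace $M$ by $G$.
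\end{proof}

\subsection{Comparison at infinity}
Let $V^k=\bigoplus I^{p,q}$ be Deligne's bigrading. It is preserved by the semisimple part of $T$, and $NI^{p,q}\subset I^{p-1,q-1}$. Hence $V^k$ has a Jordan basis made of chains $v,Nv,\dots,N^rv$, where $v$ lies in some $I^{p,q}$ and in a generalized eigenspace of $T$. We fix such a basis, and call a chain of this form a \emph{string of type} $(p,q;r)$.

Put $s=1/t$, and let $\cG$ be the direct image on $\PP^1$ of the sheaf associated with $G$. Let $\cG^\gamma\subset\cG$ be the subsheaf which equals $\cG$ on $\A^1$ and is, near $s=0$, the Deligne lattice with exponents in $[\gamma,\gamma+1)$. Let $\cF_p^\gamma\subset\cG^\gamma$ be the coherent sheaf of sections which lie in $F_p$ on $\A^1$. By the definition of the limit,
\[ V^k=\bigoplus_{0\le\gamma<1}\gr^\gamma\cG,\qquad F^{-p}\gr^\gamma\cG=\cF^\gamma_p/\cF_p^{>\gamma}. \]
Here $V_1^k=\gr^0\cG$, and $s\partial_s-\gamma$ acts on $\gr^\gamma\cG$ as a nonzero constant multiple of $N$.

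The next proposition is a form of Sabbah's stationary phase formula \cite{Sa97,Sa10}. The resulting equality of dimensions is in \cite[\S3]{QZ}. We need one isomorphism that respects both $F$ and $N$ in the mixed case, so we give a proof.

\begin{proposition}\label{compare}
$\cH^k$ has a string basis indexed by the strings of $V^k$. A string of type $(p,q;r)$ in $\gr^\gamma\cG$, $0\le\gamma<1$, corresponds to one with $\sigma_j=p+\gamma$ and $r_j=r$.
\end{proposition}

\begin{proof}
Put $G^\gamma=\Gamma(\PP^1,\cG^\gamma)\subset G$ and $U^\beta=G\cap\cK^{\ge\beta}$. We have $zG^\gamma\subset G^{\gamma+1}$ and $s\partial_s=z\nabla_{\partial_z}+1$.

\emph{Step 1.} By (S1), (S2) and $R\Gamma(\A^1,\mathsf G)=0$, the logarithmic complex $\cF^0_p\to\cF^1_{p+1}\,dt$ has no hypercohomology. Thus
\begin{equation}\label{bij}
z:H^i(\PP^1,\cF^0_p)\xrightarrow{\ \sim\ }H^i(\PP^1,\cF^1_{p+1})\qquad(i=0,1).
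\end{equation}
Since $\cF^0_{p+1}/\cF^1_{p+1}$ has finite length, we get $h^1(\cF^0_{p+1})\le h^1(\cF^1_{p+1})=h^1(\cF^0_p)$. These sheaves vanish for $p\ll0$. By induction,
\begin{equation}\label{vanish}
H^1(\PP^1,\cF_p^\gamma)=0\qquad\text{for all $p$ and all }\gamma\le1.
\end{equation}

\emph{Step 2.} We show that $U^{\gamma-1}=G^\gamma$ for $\gamma\le1$. The module $U^{\gamma-1}$ is finitely generated over $\C[z]$, so it lies in some $G^\delta$. If it does not lie in $G^\gamma$, take $\delta<\gamma$ maximal. We obtain a nonzero map $U^{\gamma-1}/zU^{\gamma-1}\to\gr^\delta\cG$ commuting with $s\partial_s$. This is impossible, as the eigenvalues on the source are at least $\gamma$. Hence $U^{\gamma-1}\subset G^\gamma$.

Both sides of the surjection $G/U^{\gamma-1}\to G/G^\gamma$ are direct sums of generalized eigenspaces of $s\partial_s$. For an eigenvalue $\delta<\gamma$, it restricts to a surjection
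\[ \iota_\delta:C^{\delta-1}\to G^\delta/G^{>\delta}=\gr^\delta\cG. \]
The last equality follows from (\ref{vanish}) with $p\gg0$. As $\delta$ runs over a half-open interval of length one, the dimensions on each side add up to $\dim V^k$. So every $\iota_\delta$ with $\delta<1$ is bijective, and the claim follows. The maps $\iota_\delta$ respect the nilpotent operators.

\emph{Step 3.} If $g\in G^0$ and $zg\in F_{p+1}G$, then $g\in F_pG$, by (\ref{bij}) and the injectivity of $z$. Iterating this and using Lemma \ref{brieskorn}, we find
\[ z^{p-1}\cH^k\cap G^0=F_pG\cap G^0. \]
Let $0\le\gamma<1$. By Step 2, $z^{p-1}\cH^k\cap U^{\gamma-1}=\Gamma(\PP^1,\cF_p^\gamma)$. By (\ref{vanish}), the image of this space in $\gr^\gamma\cG$ is $F^{-p}\gr^\gamma\cG$. Replacing $p$ by $-p$, we obtain
\[ E^{p+\gamma}=z^{p+1}\iota_\gamma^{-1}(F^p\gr^\gamma\cG). \]
Hence the vectors $z^{p+1}\iota_\gamma^{-1}(v)$, where $v\in I^{p,q}\cap\gr^\gamma\cG$ runs over the first vectors of the strings, form a string basis.
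\end{proof}

\subsection{Weight filtrations}
In this subsection $w$ is cohomologically proper. The image of ${}^pH^k(w_!\Q_Y)\to\mathsf M$ is pure of weight $k$, and the cokernel is constant. The image is the direct sum of a constant object and an object $\mathsf P$ with no constant subquotient. So there is an exact sequence
\begin{equation}\label{PG}
0\to\mathsf P\to\mathsf G\to Q_{\A^1}[1]\to0
\end{equation}
for some mixed Hodge structure $Q$. Let $\psi\mathsf P\subset V^k$ be the limit of $\mathsf P$ at infinity, and $\psi_1\mathsf P$ its unipotent part. For $(f)_\infty=D$, the last assertion of the next lemma is proved in \cite[\S3.4]{Sh}; see also \cite{Sa97}.

\begin{lemma}\label{weights}
We have $NV_1^k=\psi_1\mathsf P$, and $\mathrm{Ker}(N|V_1^k)\simeq H^0_c(\A^1,\mathsf P)$ as mixed Hodge structures. A string of type $(p,q;r)$ satisfies $p+q=k+r$ if it lies in $V^k_1$, and $p+q=k+r-1$ if it lies in $V^k_{\ne1}$.
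\end{lemma}

\begin{proof}
Since $R\Gamma(\A^1,\mathsf G)=0$, the localization sequence at infinity identifies the kernel and cokernel of $N$ on $V_1^k$ with $H^0_c(\A^1,\mathsf G)$ and $H^1_c(\A^1,\mathsf G)(1)$. We have $H^1_c(\A^1,\mathsf P)=0$, because $\mathsf P$ has no constant quotient. By (\ref{PG}), the kernel is $H^0_c(\A^1,\mathsf P)$ and the cokernel has dimension $\dim Q$. As $N$ acts trivially on $V_1^k/\psi_1\mathsf P=Q$, we get $NV_1^k=\psi_1\mathsf P$.

By \cite{Sch}, the weight filtration of $\psi\mathsf P$ is the monodromy filtration centered at $k-1$. This proves the assertion for $V^k_{\ne1}\subset\psi\mathsf P$. For a string in $V^k_1$ with $r\ge1$, apply the same fact to the chain $Nv,\dots,N^rv$, which is part of a Jordan basis of $\psi_1\mathsf P$.

Finally, let $r=0$. Then $v$ lies in $H^0_c(\A^1,\mathsf P)$, which has weights at most $k$. Its image in $Q\simeq H^0(\A^1,\mathsf P)$ is nonzero, and this group has weights at least $k$. So $p+q=k$.
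\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\epsilon=0$ on $V^k_1$ and $\epsilon=1$ on $V^k_{\ne1}$. By Proposition \ref{compare}, a string of type $(p,q;r)$ has defect
\[ d=p+\epsilon-\ceil{(k+r)/2}. \]
By Proposition \ref{criterion}, $\cH^k$ is special if and only if all these defects vanish.

(1) The vector $N^iv$ contributes to $\kW_{2\ell}/\kW_{2\ell-2}$ for $\ell=\ceil{(k+r)/2}-i$, and its Hodge degree is $\ell-\epsilon+d$. So all defects vanish if and only if, on each of these quotients, $\gr_F$ is concentrated in degree $\ell-\epsilon$. The quotients are rational mixed Hodge structures. By Hodge symmetry, the condition says that they are purely of type $(\ell-\epsilon,\ell-\epsilon)$.

(2) If $V^k$ is Hodge-Tate, Lemma \ref{weights} gives $k+r=2p+\epsilon$ for each string. Hence $d=0$. The converse is part of (1).

(3) We use the known equality
\begin{equation}\label{fgr}
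f^{p,q}=\dim\gr_F^pV^{p+q},
\end{equation}
which follows from \cite[\S1.4]{ESY} and \cite[Theorem 1.1.1]{QZ}. Summing over $p$ shows that (\ref{fh}) forces $\kW$ to have no odd graded piece. Assume now that there is none, so that every $k+r$ is even. If all defects vanish, (\ref{fh}) is clear. The converse follows from
\[ \sum_p(p-k/2)^2(f^{p,k-p}-h^{p,k-p})=\sum_{\rm strings}(r+1)d^2. \]
If $w$ is cohomologically proper and $\cH^k$ is special, then $k+r=2p$ for each string, by (1) and Lemma \ref{weights}. So $\kW$ has no odd graded piece.\qed

\begin{example}\label{open}
Let $Y=(\C^*)^{1+a}$ and $w=x_0+x_0^{-1}$. Then $V^{1+a}$ is a single string of type $(a+1,a+1;1)$. For $a=1$, the lattice $\cH^2$ is special but (\ref{fh}) fails in degree $2$. For $a=2$, the structure $V^3$ is Hodge-Tate but $\cH^3$ is not special.
\end{example}

\section{Log Calabi-Yau models}

In this section $(X,f)$ is log Calabi-Yau. Then $w$ is proper and $T$ is unipotent, so $W=\kW$ by Lemma \ref{weights}. Put
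\[ \delta_k=\sum_{p,q}(p-q)^2\dim I^{p,q}(V^k). \]
By Theorem \ref{main}, $\cH^k$ is special if and only if $\delta_k=0$.

For a monodromy mirror of $Z$, the hard Lefschetz theorem shows that all weights are even and that $h^{p,q}=h^{n-p,q}(Z)$. Hence the conjectures hold if and only if all $\delta_k$ vanish.

\subsection{Bounds for the strings}

\begin{lemma}\label{bound}
Let $(X,f)$ be a monodromy mirror of a Fano manifold. If $V^k$ has a string of type $(p,q;r)$ with $p\ne q$, then $p-q$ is even and
\[ |p-q|+r+|k-n|\le n-2. \]
\end{lemma}

\begin{proof}
The parity holds because all weights are even. We have $N^n\ne0$ on $V^n$, so $N^{n-1}\ne0$ on $H^{n-1}(Y_b)$. By Landman's theorem \cite{La}, some $n$ components of $D$ meet. A log Calabi-Yau pair with a zero-dimensional stratum is rationally connected \cite{KX}, so $H^i(X,\cO_X)=0$ for $i>0$.

Now $\Omega_f^n\simeq\cO_X$ and $\Omega_f^0=\cO_X(-D)\simeq K_X$. By (\ref{fgr}), $\gr_F^n$ and $\gr_F^0$ of $\bigoplus_kV^k$ are one-dimensional. Both come from the string with $N^nv\ne0$, which has type $(n,n;n)$. By Hodge symmetry, all vectors of the other strings have bidegree in $[1,n-1]^2$.

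A string starting in bidegree $(p,q)$ ends in $(p-r,q-r)=(k-q,k-p)$. So $p$, $q$, $p-r$ and $q-r$ all lie in $[1,n-1]\cap[k-n+1,k-1]$. This interval has length $n-2-|k-n|$.
\end{proof}

For $n\le3$ there is no such string. This proves Theorem \ref{fano} (1).

\subsection{A topological formula}
The next computation follows Libgober-Wood \cite{LW}. Related identities for spectra are found in \cite{Do1}, and a logarithmic version in \cite[\S4]{Var}.

\begin{proposition}\label{variance}
For every log Calabi-Yau model,
\[ \sum_k(-1)^k\Big(\delta_k+\sum_m(m-n)^2\dim\gr^W_mV^k\Big)=\frac n3\chi(Y,Y_b)+\frac23(e_2-e_1). \]
\end{proposition}

In particular, suppose that $V^k=0$ for $k\not\equiv n\pmod 2$. Then speciality is decided by $e_2-e_1$ and the Jordan form of the monodromy.

\begin{proof}
Let $x_i$ be the Chern roots and $c_i$ the Chern classes of $T_X(-\log D)$. Then $c_1=0$. Let $D_i$ be the components of $D$. Since $D^2=0$,
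\[ \Theta:=\frac{\mathrm{td}(T_X)}{\mathrm{td}(T_X(-\log D))}=\prod_i\frac{D_i}{1-e^{-D_i}}=1+\frac D2+\frac1{12}\sum_{i<j}D_iD_j+\cdots. \]
The logarithmic Gauss-Bonnet formula on the strata gives
\[ c_n=\chi(Y),\qquad c_{n-1}D=e_1,\qquad c_{n-2}\sum_{i<j}D_iD_j=e_2. \]
Also $c_{n-1}D=\chi(Y_b)$, because $D\sim Y_b$. By Riemann-Roch,
\[ \sum_p(-1)^pe^{(p-n/2)u}\chi(\Omega_X^p(\log D))=\int_X\Theta\prod_ix_i\frac{\sinh((x_i-u)/2)}{\sinh(x_i/2)}. \]
The product equals $(1+nu^2/24+\cdots)\prod_i(x_i-u)$, where the omitted terms have total degree at least four in $u$ and the $x_i$. So the integral is
\[ \chi(Y)-\frac{e_1}2u+\Big(\frac{n\chi(Y)}{24}+\frac{e_2}{12}\Big)u^2+O(u^3). \]
The same computation on $Y_b$, with empty boundary, gives
\[ \sum_p(-1)^pe^{(p-n/2)u}\chi(\Omega^p_{Y_b})=e_1e^{-u/2}\Big(1+\frac{n-1}{24}u^2\Big)+O(u^3). \]
The quotient $\Omega^p_X(\log D)/\Omega_f^p$ is $\Omega^p_{X/\PP^1}(\log D)|_D$. By flatness, its Euler characteristic is $\chi(\Omega^p_{Y_b})$. Subtracting the two expansions and comparing coefficients of $u^2$, we obtain
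\[ \sum_{p,q}(-1)^{p+q}(2p-n)^2f^{p,q}=\frac n3\chi(Y,Y_b)+\frac23(e_2-e_1). \]
Now use (\ref{fgr}), and write $2p-n=(p+q-n)+(p-q)$ on $I^{p,q}$. The cross terms cancel by Hodge symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano} (2)]
The Libgober-Wood identity for $Z$ is
\[ \sum_{p,q}(-1)^{p+q}(2p-n)^2h^{p,q}(Z)=\frac n3c_n(Z)+\frac23c_1c_{n-1}(Z). \]
We have $\dim\gr^W_{2p}V^{p+q}=h^{n-p,q}(Z)$ and $\chi(Y,Y_b)=(-1)^nc_n(Z)$. So Proposition \ref{variance} becomes
\[ (-1)^n(e_2-e_1)-c_1c_{n-1}(Z)=\frac32\sum_k(-1)^{k-n}\delta_k. \]
If $Z$ has no odd cohomology, then $V^k=0$ for $k-n$ odd. If $n=4$, then $\delta_k=0$ for $k\ne4$ by Lemma \ref{bound}. In both cases the right side equals $\frac32\sum_k\delta_k$.
\end{proof}

\subsection{Seifert forms}
Suppose that the critical points of $w$ are nondegenerate. Let $S$ be the Seifert form on $\Lambda=H_n(Y,Y_b;\R)$, with the sign for which Lefschetz thimbles have square $1$. This is the Euler form of the Fukaya-Seidel category. We use three facts from Picard-Lefschetz theory \cite{AGV,Se}.
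\begin{enumerate}
\item[(a)] $S(x,y)=(-1)^nS(y,T^{\pm1}x)$, where the exponent depends on conventions.
\item[(b)] If $n=4$, the pull-back of $S$ to $H_4(Y)$ is the intersection form.
\item[(c)] If $n=5$, then $2S(x,x)$ is the self-intersection of $\partial x\in H_4(Y_b)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{fano} (3)]
By part (1) we may assume that $n=4$ or $5$. We have $V^k=0$ for $k\ne n$. The Chern character identifies $K_0(Z)\otimes\R$ with $H^\bullet(Z,\R)$. By (a) and Serre duality, the isometry carries $N$ to $\pm c_1(Z)\cup$.

Suppose that $x\in\Lambda$ satisfies $N^{n-3}x=0$. Let $\sum a_i$, with $a_i\in H^{i,i}(Z)$, be the corresponding class. By hard Lefschetz, $a_0=a_1=0$ and $a_2$ is primitive. Riemann-Roch and the Hodge-Riemann relations give
\begin{equation}\label{positive}
S(x,x)=\int_Za_2^2\,(c_1(Z)/2)^{n-4}\ge0.
\end{equation}
Assume that $V^n$ is not Hodge-Tate. We find an $x$ which contradicts (\ref{positive}).

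Let $n=4$. By Lemma \ref{bound} there is a string of type $(3,1;0)$. By Lemma \ref{weights} and the decomposition theorem, $\mathrm{Ker}\,N$ is a direct summand of $H^4_c(Y)$. So the image $\gr_4^WH_c^4(Y)$ of $H^4_c(Y)$ in $H^4(X)$ contains a nonzero class $\alpha$ of type $(3,1)$. This class is primitive, since $h^{4,2}(X)=f^{0,2}=0$. Hence $(\alpha+\bar\alpha)^2<0$, and $H_4(Y,\R)$ contains a class of negative square. Its image $x\in\Lambda$ satisfies $Nx=0$, and $S(x,x)<0$ by (b).

Let $n=5$. By Lemmas \ref{weights} and \ref{bound} there is a string of type $(4,2;1)$. Its second vector $\alpha$ lies in $\psi\mathsf P$, has type $(3,1)$ and is killed by $N$. The general fiber of $\mathsf P$ is the span of the vanishing cycles in $H^4(Y_b)$. This span is primitive, so the cup product polarizes it. By \cite[Theorem 6.16]{Sch}, the cup product also polarizes the kernel of $N$ on $\gr^W_4\psi\mathsf P$. Thus the real class $y=\alpha+\bar\alpha$ satisfies $Ny=0$ and $y^2<0$.

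Write $y=\partial x$ with $x\in\Lambda$. Then $\partial Nx=0$, so $Nx$ comes from $H_5(Y)$ and $N^2x=0$. But $S(x,x)<0$ by (c).
\end{proof}

\section{Examples}

\subsection{Compactification}
Let $m$ be a positive divisor of $n$, and put $\mu=n+m$. Consider the mirror of the weighted projective space $\PP(m,1,\dots,1)$:
\[ w_{n,m}=mu_0+u_1+\dots+u_n\quad\text{on}\quad\{u\in(\C^*)^{n+1}\mid u_0^mu_1\cdots u_n=1\}. \]
For example, $w_{1,1}=u_0+u_0^{-1}$.

\begin{lemma}\label{compactify}
Let $w$ be a sum of functions $w_{n,m}$ in disjoint sets of variables, defined on a torus $U$. Then $w$ extends to a log Calabi-Yau model $(X,f)$ whose Brieskorn lattices are the cohomology modules of $(\lambda^{-\bullet}\Omega^\bullet(U)[\lambda],d+\lambda^{-1}dw)$.
\end{lemma}

\begin{proof}
We use the construction of \cite{Ha} and \cite[\S4.2]{Sh}. Up to a lattice translation, the polar of the Newton simplex of $w_{n,m}$ is
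\[ \{a\in\R^n_{\ge0}\mid ma_0+a_1+\dots+a_{n-1}\le\mu\}. \]
This is the $(\mu/m)$-th dilate of a lattice pyramid over the $m$-th dilate of a unimodular simplex. For a sum, the polar is the product of the polars. Dilates, lattice pyramids and products preserve the existence of a regular unimodular triangulation \cite{HPPS}.

The cones over the boundary simplices of such a triangulation define a smooth projective toric variety. On it, $w$ has a simple pole along each boundary divisor. Every proper face of the Newton polytope is a simplex, and only its vertices occur in $w$. So $w$ is nondegenerate: the closure of a general fiber $\{w=c\}$ is smooth and transverse to the toric strata. At a base point of the pencil there are local coordinates with $w-c=y_0/(y_1\cdots y_a)$.

Blow up the intersection of this fiber with each boundary component in turn, always taking strict transforms. In the two charts of the blow-up of $\{y_0=y_1=0\}$, with new coordinates $v$ and $v'$, the function $w-c$ becomes
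\[ v/(y_2\cdots y_a)\qquad\text{and}\qquad1/(v'y_2\cdots y_a). \]
Each step is crepant for the strict transform of the toric boundary. At the end we have a log Calabi-Yau model. The charts show that $Y\setminus U$ is a normal crossing divisor whose strata are smooth and proper over $\A^1$.

It follows that restriction from $Y$ to $U$ is an isomorphism on twisted de Rham cohomology after inverting $\lambda$. It is also one for the complexes modulo $\lambda$, because $Y\setminus U$ contains no critical point. Hence it is an isomorphism.
\end{proof}

\subsection{The Brieskorn lattice}
We recall the computation of \cite{DS} for $w_{n,m}$. The Jacobian ring is $\C[\zeta]/(\zeta^\mu-1)$, with $u_0=\dots=u_n=\zeta$. So $\cH^k=0$ for $k\ne n$. Let $\omega$ be an invariant volume form. Put
\[ \phi_i=u_0\cdots u_{i-1}\quad(0\le i\le n),\qquad\phi_{n+j}=u_0^ju_1\cdots u_n\quad(1\le j\le m), \]
and $\eta_i=[z^n\phi_i\omega]$. Then $\eta_\mu=\eta_0$.

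For a monomial $u^a$ and $1\le l\le n$, the vector field $u_l\partial_{u_l}-\frac1mu_0\partial_{u_0}$ gives the relation $[(zu_l+a_l)u^a\omega]=[(zu_0+a_0/m)u^a\omega]$. Therefore
\[ z\nabla_{\partial_z}\eta_i=p_i\eta_i+\mu z\eta_{i+1},\qquad p_i=n-i\quad(i\le n),\qquad p_{n+j}=jn/m. \]
The classes $\eta_0,\dots,\eta_{\mu-1}$ form a basis modulo $\lambda$ and span a subconnection. So they form a basis of $\cH^n$. For $\varepsilon_i=z^{-p_i}\eta_i$ we get
\begin{equation}\label{eps}
z\nabla_{\partial_z}\varepsilon_i=\begin{cases}\mu\,\varepsilon_{i+1}&(i<n),\\ \mu z^{1+n/m}\varepsilon_{i+1}&(n\le i<\mu).\end{cases}
\end{equation}
Thus the $\varepsilon_i$ form a basis of $\cK^{\ge0}$, and their leading terms $\bar\varepsilon_i$ form a Jordan basis of $C^0$. By Proposition \ref{compare} and Lemma \ref{weights}, the strings of $V^n$ have types
\[ (n,n;n)\qquad\text{and}\qquad(jn/m,\,n-jn/m;\,0)\quad(1\le j\le m-1). \]
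Theorem \ref{main} now gives the following.

\begin{proposition}\label{wps}
The log Calabi-Yau model of $w_{n,m}$ satisfies $V^k=0$ for $k\ne n$ and $N^n\ne0$. It is special if and only if $m\le2$.\qed
\end{proposition}

Taking $m=n$, we obtain non-special models with $N^n\ne0$ in every dimension $n\ge3$.

\subsection{Monodromy mirrors which are not special}
We prove the last assertion of Theorem \ref{fano}. For $w_{4,4}$, the Jordan blocks of $N$ have sizes $5,1,1,1$, and
\[ (f^{p,4-p})_p=(1,2,2,2,1),\qquad(h^{p,4-p})_p=(1,1,4,1,1). \]
Let $Z_4$ be a general linear section of codimension two of the Lagrangian Grassmannian $LG(3,6)$. This Fano fourfold has a full exceptional collection of length eight \cite[\S6.3]{Ku}. So its cohomology has rank eight and consists of classes of type $(p,p)$. By the Lefschetz hyperplane theorem, its even Betti numbers are $1,1,4,1,1$. Hence the model of $w_{4,4}$ is a monodromy mirror of $Z_4$.

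For $n>4$, add $n-4$ copies of $w_{1,1}$ and apply Lemma \ref{compactify}. By the K\"unneth formula, the Brieskorn lattice is the tensor product of those of the summands. The products of the bases $\varepsilon_i$ show that the model is a monodromy mirror of $Z_4\times(\PP^1)^{n-4}$. They also show that the polynomials $\sum f^{p,q}y^p$ and $\sum h^{p,q}y^p$ are both multiplied by $(1+y)^{n-4}$. So (\ref{fh}) fails, and $\cH^n$ is not special by Theorem \ref{main} (3).\qed

\begin{remark}
The definition of speciality in \cite{Sh} differs slightly from that in \cite{KKP}. Each example above has two strings of equal length whose orders $\sigma_j$ differ by a nonzero integer. By Proposition \ref{criterion}, it remains non-special if we change the center of the weight filtration or twist the connection by a rational power of $\lambda$.
\end{remark}

\subsection{The splitting type}
At $\tau=0$, the degeneration in \cite[\S2.4]{Sh} gives the bundle $\bigoplus_j\cO(d_j)^{r_j+1}$. By Theorem \ref{main}, $\hat\cH^k$ is trivial exactly when this bundle is. The stronger statement that the two bundles are isomorphic is false.

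\begin{example}\label{jump}
For $w_{6,6}$, the string of type $(5,1;0)$ has defect $2$. We show that nevertheless $H^0(\hat\cH^6(-2))=\cH^6\cap z^2L$ is zero.

The leading term of a nonzero element $g$ of this space lies in $E^\beta\cap W_{2\beta-4}C^\beta$ for some $\beta$. This forces $\beta=5$ and, up to a scalar, $g=\eta_{11}+c\eta_0$ with $c\in\C$. By (\ref{eps}), the $\varepsilon_i$ are power series in $z^2$ with coefficients in $C^0$, and
\[ \varepsilon_{11}=\bar\varepsilon_{11}+z^2v+\cdots,\qquad(2+N)v=12\,\bar\varepsilon_0. \]
So the term of order $7$ in $g$ is $z^7v$. Since $\bar\varepsilon_0$ has weight $12$, this term is not in $W_{10}C^7$. Hence $g\notin z^2L$.
\end{example}

\end{document}
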